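\documentclass[12pt]{article}
\begin{document}
\parindent 2em
\baselineskip 4.5ex

\begin{titlepage}
\begin{center}
\vspace{12mm}
{\LARGE Dual Monopoles and the Critical Exponents
of the Superconducting Order Parameter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{20mm}
{\bf Abstract:}
The Landau-gauge correlation function of the superconducting order
parameter is shown to equal the partition function of the dual model
in the field of two external monopoles. At a charged fixed point in
$D=3$ its anomalous dimension is consequently $\eta_{\Psi}=2\Delta-1$,
where $\Delta$ is the ground-state energy of the dual theory on a sphere
with one quantum of flux. Within the standard dual description of the
tricritical point this yields the exact value $\eta_{\Psi}=-0.80639$,
its logarithmic correction, the exponents of all powers of the order
parameter, and universal amplitudes for the penetration depth. At the
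attractive fixed point it connects two independent sets of simulations,
and leads to the estimate $\eta_{\Psi}\approx -0.78$ with no adjustable
parameter.
\end{titlepage}

A complex scalar interacting with a fluctuating vector potential is one
of the basic models of statistical and particle physics. It governs the
onset of superconductivity \cite{halperin} and the generation of mass for
a gauge field \cite{coleman}, and, with a Chern-Simons term added, it
describes transitions between quantum Hall states \cite{wen}. In three
dimensions the superconducting transition is of first order when the
Ginzburg parameter $\kappa$ is small, and continuous when it is large
\cite{das}. The two regimes meet at a tricritical point
\cite{kleinert}, which simulations place at $\kappa_c\approx0.76/\sqrt2$
\cite{mo}. There are thus two charged fixed points to be understood.
Neither is within reach of the $\epsilon$-expansion, which even at four
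loops finds them only when the order parameter $\Psi$ has more than about
a dozen components \cite{ihrig}.

Herbut and Te\v sanovi\'c \cite{ht} obtained both fixed points from a
one-loop calculation in $D=3$. They showed that the gauge field has the
anomalous dimension $\eta_A=1$, so that the penetration depth $\lambda$
diverges as the correlation length $\xi$. This has since been confirmed,
and the exponent $\nu$ at the attractive fixed point has been identified
with that of the dual XY model \cite{teitel,kajantie}. The remaining
exponent, the anomalous dimension $\eta_\Psi$ of the order parameter
itself, has fared less well. The one-loop result \cite{ht} is the same at
the two fixed points, and moves from $-0.70$ to $-0.20$ with the value
adopted for $\kappa_c$. Truncations of the functional renormalization
group (RG) gave values near $-0.2$ \cite{bergerhoff}. Direct simulations
of the attractive fixed point give $-0.79(1)$ \cite{olsson} and $-0.74(4)$
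\cite{bonati}. We know of no controlled determination at the tricritical
point. Duality was judged in Ref. \cite{ht} to be of little use for
correlations of $\Psi$, and indeed no local operator of the XY model has a
dimension as small as $(1+\eta_\Psi)/2\approx 0.1$.

In this Letter we show how duality determines $\eta_\Psi$. We begin with
an exact identity for the lattice Ginzburg-Landau model, valid at every
$\kappa$, which turns each insertion of $\Psi$ into a monopole in an
{\em external} field coupled to the dual model. It follows that
$\eta_\Psi=2\Delta-1$, where $\Delta$ is a Casimir energy of the dual
theory. We then solve the tricritical point, where the dual theory is
asymptotically free in the infrared, and find $\eta_\Psi=-0.80639$ together
with the logarithmic correction and the scaling form of the gauge-field
propagator. Finally, we estimate $\Delta$ at the attractive fixed point and
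compare with the simulations. The exchange of charges and monopoles under
lattice duality is an old idea \cite{das,frohlich}, and external monopoles
in the XY model have been studied for their own sake
\cite{sachdev,pufu,karthik}. What is new here, to our knowledge, is the
identification of their dimension with the Landau-gauge exponent of the
superconductor, and the results that follow from it.

We work with the lattice Hamiltonian, in units of $k_BT$,
\begin{equation}
H=\sum_x U(|\Psi_x|)
-\sum_{\langle xx'\rangle}\left(\Psi^*_{x'}e^{iA_{xx'}}\Psi_x+{\rm c.c.}\right)
+\frac{1}{2e^2}\sum(\nabla\times A)^2~,
\label{H}
\end{equation}
where $U=(6+\mu^2)|\Psi|^2+(b/2)|\Psi|^4$, $\kappa^2=b/2e^2$, and the charge
has been absorbed into the noncompact field $A$. The system is a large
cube, with $\Psi$ on the interior sites and $A=0$ on links lying in the
surface. Let $g_x$ be the lattice Coulomb potential of a unit charge at
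$x$, vanishing on the surface, and let $h=-\nabla(g_x-g_y)$, so that
$\nabla\cdot h=\delta_x-\delta_y$. For integer $Q\geq1$ we define
\begin{equation}
G_Q(x,y)=\left\langle(\Psi^*_x\Psi_y)^Q\,e^{-iQh\cdot A}\right\rangle~,
\label{G}
\end{equation}
where the dot includes the sum over links. This is Dirac's gauge-invariant
correlation function \cite{dirac}. Since $h$ is a gradient, $h\cdot A=0$
whenever $\nabla\cdot A=0$. Hence $G_1$ is the ordinary propagator in the
Landau gauge, which is the quantity considered in Refs.
\cite{ht,olsson,bonati}. At a fixed point it decays as $r^{-1-\eta_\Psi}$,
with $r=|x-y|$.

We first derive the dual form of Eq. (\ref{G}), without any approximation.
Write $\Psi=Re^{i\theta}$ and expand the hopping term on each link as
\begin{equation}
e^{2RR'\cos(A-\nabla\theta)}=\sum_{j=-\infty}^{\infty}I_j(2RR')\,
e^{ij(A-\nabla\theta)}~,
\end{equation}
with $I_j$ the modified Bessel function, and $R'=0$ at a surface site. The
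integrals over $\theta$ impose $\nabla\cdot j=Q(\delta_x-\delta_y)$. This
constraint is solved by $j=Qs+\nabla\times k$, where $s$ is a unit string
running from $x$ to $y$ and $k$ is an integer field on the links of the dual
lattice. The field $s-h$ is free of divergence, so there is a real field $a$
on the dual links with
\begin{equation}
\nabla\times a=2\pi Q\,(s-h)~.
\label{a}
\end{equation}
Thus $a$ is the vector potential of a Dirac monopole and an antimonopole,
each with $Q$ quanta of flux, and $s$ is their Dirac string.

The gauge field now appears only in the Maxwell term and in the factor
$e^{i(j-Qh)\cdot A}=e^{if\cdot\nabla\times A}$, where $f=k+a/2\pi$. Under the
Maxwell weight $\nabla\times A$ is the transverse part of a white noise of
variance $e^2$. The average of this factor therefore depends only on the
transverse part $f_T$ of $f$, and equals
\begin{equation}
e^{-e^2f_T^2/2}={\rm const}\int D\varphi\;
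e^{-(e^2/8\pi^2)(\nabla\varphi-2\pi f)^2}~,
\end{equation}
with a constant independent of $f$. The current $j$ fixes $k$ only up to an
integer gradient. We count each $j$ once, up to an overall factor, by
summing over all $k$ and restricting $\varphi$ to $[0,2\pi)$. With the
notation $w=\nabla\varphi-a-2\pi k$ the result is $G_Q=Z_Q/Z_0$, where
\begin{equation}
Z_Q=\sum_k\int D\varphi\int\prod_z R_z\,dR_z\,e^{-U(R_z)}\,(R_xR_y)^Q
\prod_{\rm links}I_j(2RR')\;e^{-(e^2/8\pi^2)w^2}
\label{Z}
\end{equation}
and $j=Qh-\nabla\times w/2\pi$. This is a Villain XY model for the dual
phase $\varphi$, with positive local weights for the cores of its vortices.
It contains no fluctuating gauge field. The field $a$ is classical, and it
enters only through the covariant derivative $w$ and the smooth field
strength $-2\pi Qh$. The string is invisible, since a change of $s$ is undone
by shifts of $k$ and $\varphi$. Apart from the two local factors $R^Q$, then,
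$-\ln G_Q$ is the free energy of a pair of external monopoles in the dual
model.

To extract exponents from Eq. (\ref{Z}) we need one physical input, which is
the usual statement of duality \cite{das,kleinert}. We assume that near the
line of continuous transitions, including its end point, the model (\ref{Z})
is described at long distances by the Landau theory for its own order
parameter $\Phi\sim e^{i\varphi}$,
\begin{equation}
H_d=\int d^3\rho\left[|(\nabla-ia)\Phi|^2+m^2|\Phi|^2
+\frac u2|\Phi|^4+v|\Phi|^6\right]~.
\label{Hd}
\end{equation}
The superconductor is the phase in which $\Phi$ is disordered. The
attractive fixed point is the XY fixed point, reached for $u>0$, and the
tricritical point is the one at which the renormalized $m$ and $u$ both
vanish. The former identification has been tested extensively
\cite{teitel,kajantie,bonati}. The latter is standard, but it has not been
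tested as directly. The coupling to $a$ in Eq. (\ref{Hd}) is dictated by the
invariance of Eq. (\ref{Z}) under gauge transformations of $a$. Further
terms, such as $(\nabla\times a)^2$ or the product of $\nabla\times a$ with
the curl of the current of $\Phi$, have dimension four or more. At large $r$
they affect only the monopole cores, and hence only the normalization of
$G_Q$.

At a fixed point the free energy of the pair can depend on $r$ only through
$r/\varepsilon$, where $\varepsilon$ is the core radius. Reducing
$\varepsilon$ to $\varepsilon e^{-d\tau}$ adds two thin shells, and for
$\varepsilon\ll r$ the field in each is that of a single, spherically
symmetric monopole. The metric near a core is $\rho^2(d\tau^2+d\Omega^2)$,
with $\tau=\ln\rho$. By conformal invariance each shell is therefore
equivalent to a slice of the cylinder $S^2\times{\bf R}$ of length $d\tau$,
with uniform flux $2\pi Q$ through the unit sphere. Such a slice contributes
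$\Delta_Q\,d\tau$ to the free energy, where $\Delta_Q$ is the ground-state
energy on the sphere, measured from its value without flux
\cite{sachdev,pufu}. Integrating over $\tau$ we obtain
\begin{equation}
G_Q\propto r^{-2\Delta_Q}~,\qquad \eta_\Psi=2\Delta_1-1~.
\label{main}
\end{equation}
Below the transition the integration stops at $\rho\sim\xi$, and the
condensate vanishes as $\langle\Psi^Q\rangle\propto\xi^{-\Delta_Q}$. The
exponents of the order parameter are thus $\beta=\nu\Delta_1$ and
$\gamma=\nu(3-2\Delta_1)$. Equation (\ref{main}) is the dual counterpart of
the observation \cite{antipin} that, near four dimensions, Landau-gauge
dimensions agree with energies of the gauge theory on a sphere. Its advantage
is that the theory on the sphere is now a neutral one.

We turn to the tricritical point, where $m=u=0$ and $v$ is marginally
irrelevant. The fixed point is a free complex field. Setting $q=Q/2$, its
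modes on the sphere are the monopole harmonics \cite{wu}, with angular
momenta $l=q,q+1,\ldots$. In terms of $n=l+1/2$ their degeneracies are $2n$
and their frequencies, including the conformal mass, are
$\omega_n=(n^2-q^2)^{1/2}$. All of these are real and positive. Each complex
mode has zero-point energy $\omega_n$, so that
\begin{equation}
\Delta_Q^{\rm tri}=-\frac{1}{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}
\left[\Theta_q(t)-\Theta_0(t)\right]~,\qquad
\Theta_q(t)=\sum_n2n\,e^{-t\omega_n^2}~.
\label{heat}
\end{equation}
The Euler-Maclaurin formula gives $\Theta_q=1/t+1/12+O(t)$ for every $q$.
The integral thus converges at small $t$, and the result is independent of
the cutoff. It may be evaluated by continuing $\sum 2n\,\omega_n^{-2z}$ to
$z=-1/2$, where the same sum for $q=0$ vanishes. In the expansion
$2n\omega_n=2n^2-q^2+O(n^{-2})$ the first two terms give the Hurwitz
functions
$2\zeta(-2,q+\frac12)-q^2\zeta(0,q+\frac12)=q/6+q^3/3$. Hence
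\begin{equation}
\Delta_Q^{\rm tri}=\frac q6+\frac{q^3}{3}
+\sum_{n=q+1/2}^{\infty}\left(2n\sqrt{n^2-q^2}-2n^2+q^2\right)~,
\label{tri}
\end{equation}
with $n$ increasing in unit steps. Sums of this kind are familiar from work
on monopole operators \cite{murthy,pufu}. For $Q=1$ the polynomial part is
$1/8$, and the first four terms of the series are $-0.017949$, $-0.004033$,
$-0.001761$ and $-0.000984$. The remaining terms behave as
$-1/(64n^2)-1/(512n^4)$ and add up to $-0.003465$. Therefore
$\Delta_1^{\rm tri}=0.09681$, and with $\nu=1/2$ the tricritical exponents are
\begin{equation}
\eta_\Psi=-0.80639~,\qquad\beta=0.04840~,\qquad\gamma=1.40319~.
\label{exponents}
\end{equation}
In the same way $\Delta_2^{\rm tri}=0.2264$ and $\Delta_3^{\rm tri}=0.3843$.
The tricritical superconductor is thus far from classical, although $D=3$ is
the upper critical dimension of its dual. In particular $\beta$ is about five
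times smaller than the Landau value $1/4$.

The marginal coupling modifies these power laws by logarithms. The product of
two normal-ordered operators $|\Phi|^6$ returns $|\Phi|^6$ through
$6+162+162+6=336$ triple contractions, each with weight $(4\pi\rho)^{-3}$.
This gives the known flow \cite{wegner}
\begin{equation}
\frac{dv}{d\ln\rho}=-\frac{2\pi\cdot336}{(4\pi)^3}\,v^2
=-\frac{21}{2\pi^2}\,v^2~,\qquad
v(\rho)\simeq\frac{2\pi^2}{21\ln\rho}~.
\label{flow}
\end{equation}
At distance $\rho$ from a unit monopole the free field has
$\langle|\Phi|^2\rangle=\sigma/4\pi\rho$, relative to the vacuum. Continuing
the same mode sum to $z=1/2$ we find
\begin{equation}
\sigma=-\frac12+\sum_{n=1}^\infty\left(\frac{n}{\sqrt{n^2-1/4}}-1\right)
=-0.26266~.
\end{equation}
By Wick's theorem
$\langle|\Phi|^6\rangle=6\langle|\Phi|^2\rangle^3$, and each monopole acquires
the additional free energy
\begin{equation}
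6\int^r d^3\rho\;v(\rho)\left(\frac{\sigma}{4\pi\rho}\right)^3
=\frac{\sigma^3}{28}\ln\ln r+{\rm const}~.
\end{equation}
Terms of higher order in $v$ lead to convergent integrals over $\ln\rho$ and
change only the constant. The asymptotic form of the tricritical propagator
is therefore
\begin{equation}
G_1(r)\propto r^{-0.19361}\,(\ln r)^{p}~,\qquad
p=-\frac{\sigma^3}{14}=0.00129~.
\label{log}
\end{equation}
The exponent $p$ is so small that the logarithm should be of no consequence in
a numerical test of Eq. (\ref{exponents}).

The magnetic response follows from the same identity. Omit the insertions of
$\Psi$ in Eq. (\ref{G}) and let $h$ be a weak transverse source. The steps
leading to Eq. (\ref{Z}) go through with $\nabla\times a=-2\pi h$. Comparing
terms quadratic in $h$, the transverse propagator of $A$ at small momentum $k$
is $D(k)=4\pi^2\Pi(k)/k^2$, up to a contact term, where $\Pi$ is the current
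response of the dual theory \cite{kajantie}. On the superconducting side of
the tricritical point $\Pi$ is the one-loop polarization of a free field of
mass $m$, with corrections that vanish together with $v$. Thus
\begin{equation}
D(k)=\frac{\pi}{2k^2}\left[\left(k+\frac{4m^2}{k}\right)
\arctan\frac{k}{2m}-2m\right]~.
\label{D}
\end{equation}
At $m=0$ this is $\pi^2/4k$, which exhibits $\eta_A=1$ along with its
amplitude. The renormalized charge is $e_r^2(k)=k^2D(k)=\pi^2k/4$, to be
compared with $16k$ in the one-loop theory \cite{ht}.

For $m>0$ the singularity of Eq. (\ref{D}) nearest to the real axis is the
two-vortex branch point at $k=2im$. The magnetic field therefore decays over
the length $\lambda=1/2m$, as anticipated for the XY regime in Ref.
\cite{kajantie}. The operator $|\Psi|^2$ maps onto $|\Phi|^2$, whose
correlation function $(4\pi k)^{-1}\arctan(k/2m)$ has the same branch point.
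Taking $\xi$ to be its decay length, and defining the superfluid density by
$\rho_s=1/D(0)$, we have
\begin{equation}
\frac{\lambda}{\xi}\rightarrow1~,\qquad\rho_s\lambda\rightarrow\frac3\pi~.
\label{ratios}
\end{equation}
These fix, at the tricritical point, the constants left undetermined by the
scaling argument of Ref. \cite{ht}.

A further relation holds on the first-order line just below $\kappa_c$. At
coexistence the potential in Eq. (\ref{Hd}) is
$v|\Phi|^2(|\Phi|^2-\Phi_0^2)^2$, so that $\Phi_0^2=m/\sqrt v$. Fluctuations
correct this only by terms of relative order $\sqrt v$. In the normal phase
$\Pi(0)=2\Phi_0^2$, and the renormalized charge there, which is $e^2$ times the
magnetic permeability, is $e_r^2=8\pi^2\Phi_0^2$. Using Eq. (\ref{flow}) at
the scale $\lambda$ of the coexisting superconductor, we obtain
\begin{equation}
e_r^2\,\lambda\simeq2\pi\sqrt{42\ln\lambda}\qquad(\kappa\rightarrow\kappa_c^-)~.
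\end{equation}

At the attractive fixed point the dual theory is interacting and
Eq. (\ref{main}) cannot be evaluated in closed form. It can, however, be
tested at once. Karthik \cite{karthik} simulated external monopoles in the
critical XY model and found $\Delta_1=0.13(2)$. By Eq. (\ref{main}) this means
$\eta_\Psi=-0.74(4)$, in agreement with the values $-0.74(4)$ \cite{bonati} and
$-0.79(1)$ \cite{olsson} measured in the superconductor. The two kinds of
simulation involve different models and different observables. Read in the
other direction, the result of Ref. \cite{olsson} gives $\Delta_1=0.105(5)$,
with a quoted error four times smaller than that of the direct measurement.

For an analytic estimate we give the dual field $N$ complex components, all
coupled to $a$. Pufu and Sachdev \cite{pufu} found
$\Delta_Q=A_QN-B_Q+O(1/N)$, with the coefficients listed below. At $N=1$ this
series alone is inadequate, since it gives $\Delta_1=0.07$. We supplement it
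with an exact condition at $N=-1$, adapting the known Gaussian limit of the
vector model with $-2$ real components \cite{balian}. Every order of
perturbation theory is a polynomial in $N$, and its value at $N=-1$ is that of a
single complex anticommuting scalar. For such a field $(\Phi^*\Phi)^2$ vanishes
identically, in any background $a$. The free energy is then minus that of a free
boson, and $\Delta_Q/N=\Delta_Q^{\rm tri}$ at $N=-1$. The simplest rational
function which satisfies this condition and reproduces both large-$N$
coefficients is
\begin{equation}
\frac{\Delta_Q(N)}{N}\approx A_Q
-\frac{B_Q}{N+1+B_Q/(A_Q-\Delta_Q^{\rm tri})}~.
\label{pade}
\end{equation}
At $N=1$ it compares with the simulations as follows:
\begin{center}
\begin{tabular}{cccccc}
$Q$ & $\Delta_Q^{\rm tri}$, Eq. (\ref{tri}) & $A_Q$ & $B_Q$ &
Eq. (\ref{pade}) & Ref. \cite{karthik}\\ \hline
1 & 0.0968 & 0.1246 & 0.057 & 0.11 & 0.13(2)\\
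2 & 0.2264 & 0.311 & 0.152 & 0.27 & 0.29(1)\\
3 & 0.3843 & 0.544 & 0.272 & 0.47 & 0.47(2)
\end{tabular}
\end{center}
With $\nu=0.672$ \cite{hasenbusch}, the first row gives
\begin{equation}
\eta_\Psi\approx-0.78~,\qquad\beta\approx0.074~,\qquad\gamma\approx1.87~.
\label{estimate}
\end{equation}
No value of $\kappa_c$, and no other fitted quantity, enters $\eta_\Psi$. The
pole of Eq. (\ref{pade}) lies near $N=-3$. Moving it to $N=-4$, where the
first-order $\epsilon$-expansion has it, and giving up the condition on $B_1$,
changes $\eta_\Psi$ by only $0.005$. Nevertheless Eq. (\ref{estimate}) is an
interpolation without a controlled error. Unlike Eq. (\ref{exponents}) it is not
exact, and we do not claim that it is more accurate than the best simulation.

These results suggest a direct numerical test. At $\kappa_c$ the Landau-gauge
susceptibility of a sample of size $L$ should grow as $L^{2.806}$, and along the
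continuous line as roughly $L^{2.78}$. Since the two exponents are close, the
pair field $\Psi^2$ distinguishes the fixed points better, its dimension changing
from $0.226$ to between $0.27$ and $0.29$.

The method is not confined to superconductors. The Ginzburg-Landau theory with a
unit Chern-Simons term describes the clean transition between an insulator and an
integer quantum Hall state \cite{wen}. The factor $e^{-ih\cdot A}$ again couples
the flux of $A$ to the monopole field $a$. According to the bosonization duality
\cite{seiberg}, which we take as given, the critical theory in this background is
a free two-component Dirac fermion, up to a local Chern-Simons term in $a$. In unit
flux its levels are $\pm(n^2-1/4)^{1/2}$ with degeneracy $2n$, where
$n=3/2,5/2,\ldots$, together with a zero mode whose occupation costs no energy.
The energy of the filled sea is the known value \cite{murthy}
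\begin{equation}
\Delta_1=\frac14-\sum_{n=3/2}^\infty
\left(2n\sqrt{n^2-1/4}-2n^2+\frac14\right)=0.2651~.
\end{equation}
Equation (\ref{main}) then gives $\eta_\Psi=-0.470$ for the composite boson, in
this case an exact exponent at an attractive fixed point.

In summary, the superconducting order parameter in the Landau gauge is an external
monopole of the dual model. This statement is exact on the lattice for all values
of the couplings. Together with the standard long-distance form of the dual theory,
it expresses $\eta_\Psi$ through a Casimir energy on the sphere. At the tricritical
point it gives the exponents of $\Psi$ and of all its powers exactly, along with the
logarithmic correction to the propagator and the amplitudes that relate the
penetration depth to the correlation length and the superfluid density. At the
attractive fixed point it accounts for the large negative anomalous dimension seen in
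simulations, and reduces its calculation to a problem in the neutral XY model.

\pagebreak

\end{document}
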